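# Sharp constants in the Morse lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $(\lambda,c)$-quasi-geodesic in a $\delta$-hyperbolic space lies within Hausdorff distance $(\lambda^2+\frac12)c+\frac{10}{3}\lambda^2\delta$ of every geodesic joining its endpoints. The best previous bound was $92\lambda^2(c+\delta)$. The coefficient of $c$ is optimal for every $\lambda$, and $\frac{10}3$ cannot be replaced by a number below $2.779$. We also determine the optimal bound exactly in two settings, for all values of the parameters: quasi-geodesics in strongly hyperbolic spaces, and bi-Lipschitz paths in CAT($-1$) spaces.

## 1. Introduction

Write $(x,y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. To four points of a metric space $X$ associate the three sums
$$S_1=d(x_1,x_2)+d(x_3,x_4),\quad S_2=d(x_1,x_3)+d(x_2,x_4),\quad S_3=d(x_1,x_4)+d(x_2,x_3).$$
The space is *$\delta$-hyperbolic* if always $S_1\le\max(S_2,S_3)+2\delta$. Equivalently, $(x,z)_o\ge\min\{(x,y)_o,(y,z)_o\}-\delta$ for all $x,y,z,o$.

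Following Nica and Špakula [NS], $X$ is *strongly hyperbolic with parameter $\varepsilon>0$* if always
$$e^{\varepsilon S_1/2}\le e^{\varepsilon S_2/2}+e^{\varepsilon S_3/2}.$$
Such a space is $(\ln2)/\varepsilon$-hyperbolic. CAT($-1$) spaces, including the hyperbolic plane $\mathbb H^2$, are strongly hyperbolic with parameter $1$ [NS, Theorem 5.1]. Green metrics of symmetric finitely supported random walks on non-elementary hyperbolic groups are also strongly hyperbolic [NS].

For $\lambda\ge1$ and $c\ge0$, a *$(\lambda,c)$-quasi-geodesic* is a map $f:[a,b]\to X$, not necessarily continuous, such that
$$\lambda^{-1}|s-t|-c\le d(f(s),f(t))\le\lambda|s-t|+c .$$
Throughout, $G$ is a geodesic segment from $f(a)$ to $f(b)$, and $\operatorname{HD}(f,G)$ is the Hausdorff distance between the image of $f$ and $G$. Let $H(\lambda,c,\delta)$ be the supremum of $\operatorname{HD}(f,G)$ over all such pairs in all $\delta$-hyperbolic spaces. The Morse lemma says that $H$ is finite.

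### Previous results

Shchur [S] stated that $f$ stays within distance $\lambda^2(A_1c+A_2\delta)$ of $G$, with $A_1=312$ and $A_2\approx 37723$. He also gave an example in a tree with distance $\lambda^2c/2$. His proof had a gap. Gouëzel and Shchur [GS, Theorem 1.1] repaired it and proved, with the definitions above,
$$H(\lambda,c,\delta)\le92\,\lambda^2(c+\delta).$$
Their constant was optimized and the proof verified in Isabelle/HOL. To my knowledge this is the best previous bound of this order, and the order itself cannot be improved.

### New results

Put $\kappa=\ln 2+\pi^2/8=1.9268\ldots$, so that $\kappa/\ln2=2.7798\ldots$

**Theorem A.** *For all $\lambda\ge1$ and $c,\delta\ge0$,*
$$\Big(2+\frac{\kappa}{\ln2}(\lambda^2-1)\Big)\delta\ \le\ H(\lambda,c,\delta)-\Big(\lambda^2+\frac12\Big)c\ \le\ \min\Big\{\frac{10}3\lambda^2,\ 3.23\,\lambda^2+1\Big\}\,\delta .$$

Thus $H(\lambda,c,0)=(\lambda^2+\frac12)c$, and the best constant that can replace $92$ lies between $2.779$ and $10/3$. I do not determine the exact coefficient of $\delta$ for general $\delta$-hyperbolic spaces. For strongly hyperbolic spaces the answer is exact. Define
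$$\Lambda(t)=(1+t)\ln(1+t)-(1-t)\ln(1-t)-2t\ln t,\qquad \Phi(K)=\sum_{n=0}^\infty\Lambda\Big(\Big(\frac{K-1}{K+1}\Big)^{n}\Big)$$
for $0\le t\le1$ and $K\ge1$, with $0\ln0=0$ and $0^0=1$.

**Theorem B.** *For all $\lambda\ge1$, $c\ge0$ and $\varepsilon>0$, the supremum of $\operatorname{HD}(f,G)$ over $(\lambda,c)$-quasi-geodesics in strongly hyperbolic spaces with parameter $\varepsilon$ equals*
$$\Big(\lambda^2+\frac12\Big)c+\frac{\Phi(\lambda^2)}{\varepsilon}.$$
*Moreover, $2\ln2+\kappa(K-1)\le\Phi(K)\le\kappa(K+1)$.*

**Theorem C.** *Every $(\lambda,0)$-quasi-geodesic in a CAT($-1$) space satisfies*
$$\operatorname{HD}(f,G)\le\frac\pi2\sqrt{\lambda^4-1}.$$
*For every $\lambda$ this is optimal, already in $\mathbb H^2$.*

All the lower bounds come from geodesic spaces and bound the distance from a point of $f$ to $G$. They therefore also apply to the one-sided formulation in [S].

We keep Shchur's idea of measuring progress from a point of the quasi-geodesic towards $G$. As in [GS], a telescoping exponential integral is used in the $\delta$-hyperbolic case. There are three new ingredients:

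- a lossless reduction to Lipschitz paths, using the injective hull;
- a linear recursion obtained by following both halves of the path at once;
- a construction showing that this recursion loses nothing in strongly hyperbolic spaces.

From now on, $K=\lambda^2$ and $\tau=(K-1)/(K+1)$.

## 2. Reduction to Lipschitz paths

A metric space $E$ is *injective* if every $1$-Lipschitz map into $E$ from a subset of a metric space extends to a $1$-Lipschitz map on the whole space. Injective spaces are geodesic.

We use Isbell's injective hull ([I]; see [L, §3]). It is the set $E(X)$ of functions $e:X\to\mathbb R$ satisfying $e(x)=\sup_{x'}(d(x,x')-e(x'))$ for all $x$, with the supremum metric. It is injective, it contains $X$ isometrically via $x\mapsto d(x,\cdot)$, and $d(e,x)=e(x)$.

**Lemma 1.** *If $X$ is $\delta$-hyperbolic, or strongly hyperbolic with parameter $\varepsilon$, then so is $E(X)$.*

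The first case is [L, Proposition 1.3] and goes back to Dress. One argument covers both.

*Proof.* The definition gives $d(e,e')=\sup_{x,x'}(d(x,x')-e(x)-e'(x'))$. Let $e_1,\dots,e_4\in E(X)$ and $\eta>0$. We can thus choose $x_i\in X$ such that, with $m=\sum_i d(e_i,x_i)$,
$$S_1(x_1,\dots,x_4)\ge S_1(e_1,\dots,e_4)+m-\eta.$$
For $j=2,3$, the triangle inequality gives $S_j(x_1,\dots,x_4)\le S_j(e_1,\dots,e_4)+m$. Apply the hypothesis to the $x_i$, cancel $m$, and let $\eta\to0$. ∎

**Lemma 2.** *Let $E$ be injective and let $(I,d_I)$ be a metric space. Suppose a family of triples $(i_j,x_j,a_j)\in I\times E\times[0,\infty)$ satisfies $d(x_j,x_k)\le a_j+d_I(i_j,i_k)+a_k$ for all $j,k$. Then there is a $1$-Lipschitz map $g:I\to E$ with $d(g(i_j),x_j)\le a_j$ for all $j$.*

*Proof.* For each $j$, attach a segment of length $a_j$ to $I$ at $i_j$, and send its tip to $x_j$. This map on the set of tips is well defined and $1$-Lipschitz. Extend it and restrict to $I$. ∎

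A *$(K,B)$-path* is a $1$-Lipschitz map $\gamma$ on a compact interval such that
$$|s-t|\le K\,d(\gamma(s),\gamma(t))+2B\qquad\text{for all }s,t.$$

**Lemma 3.** *For every $(\lambda,c)$-quasi-geodesic $f:[a,b]\to X$ there is a $(K,Kc)$-path in $E(X)$ with the same endpoints and at Hausdorff distance at most $c/2$ from $f$.*

*Proof.* Apply Lemma 2 to $I=[\lambda a-\frac c2,\lambda b+\frac c2]$ and the triples
$$(\lambda t,f(t),\tfrac c2)\ \ (a\le t\le b),\qquad(\lambda a-\tfrac c2,f(a),0),\qquad(\lambda b+\tfrac c2,f(b),0).$$
Its hypothesis follows from the upper quasi-geodesic inequality. Call the resulting map $\gamma$.

For $s\in I$, let $\bar s$ be the nearest point of $[\lambda a,\lambda b]$. Then $d(\gamma(s),f(\bar s/\lambda))\le \frac c2-|s-\bar s|$. This gives the Hausdorff bound. It also gives
$$d(\gamma(s),\gamma(t))\ge\frac{|\bar s-\bar t|}K-2c+|s-\bar s|+|t-\bar t|\ge\frac{|s-t|}K-2c.\qquad∎$$

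For the upper bounds in Theorems A and B, it now suffices to prove the following.

**Proposition 4.** *Let $\gamma$ be a $(K,B)$-path in $X$, with $B\ge0$, and let $G$ be a geodesic joining its endpoints.*

(a) *If $X$ is $\delta$-hyperbolic, then $\operatorname{HD}(\gamma,G)\le B+\min\{\frac{10}3K,\ 3.23K+1\}\,\delta$.*

(b) *If $X$ is strongly hyperbolic with parameter $\varepsilon$, then $\operatorname{HD}(\gamma,G)\le B+\Phi(K)/\varepsilon$.*

By scaling we may take $\delta=1$ in (a); the case $\delta=0$ follows by a limit. In (b) we take $\varepsilon=1$ and $\delta=\ln2$.

## 3. Two coordinates

Let $x,y$ be the endpoints of $\gamma$. For a point $z$ of $\gamma$, let $w\in G$ be the point with $d(x,w)=(y,z)_x$. As $z$ runs along $\gamma$, the point $w$ moves continuously from $x$ to $y$ and so covers $G$. It therefore suffices to bound $d(z,w)$.

Fix $z$, and define the $1$-Lipschitz functions $p(q)=(q,w)_z$ and $r(q)=(z,w)_q$. Then
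$$d(z,q)=r(q)+p(q),\qquad d(w,q)=d(z,w)+r(q)-p(q).\tag{1}$$

For points $q,q'$, write $p,r,p',r'$ for their coordinates. After subtracting $d(z,w)+r+r'$, the three sums of the quadruple $q,q',z,w$ become
$$d(q,q')-r-r',\qquad p-p',\qquad p'-p.$$
Hence
$$d(q,q')\le r+r'+|p-p'|+2\delta,\tag{2}$$
$$d(q,q')\ge r+r'+|p-p'|-2\delta\qquad\text{if }|p-p'|>\delta.\tag{3}$$
In case (b) we also obtain
$$d(q,q')\ge r+r'+2\ln\big(2\sinh(|p-p'|/2)\big)\qquad\text{if }p\ne p'.\tag{4}$$

The choice of $w$ gives $d(z,x)-d(w,x)=d(z,y)-d(w,y)=(x,y)_z$. Consequently
$$p(x)=p(y)=Q:=\tfrac12\big(d(z,w)+(x,y)_z\big).$$
The four-point inequality for $z,w,x,y$ gives $d(z,w)\le(x,y)_z+2\delta$. Thus
$$d(z,w)\le Q+\delta.\tag{5}$$

Translate the parameter so that $z=\gamma(0)$, and put $\alpha(s)=\gamma(-s)$ and $\beta(t)=\gamma(t)$ for $s,t\ge0$. Then
$$d(\alpha(s),\beta(t))\ge(s+t-2B)/K.\tag{6}$$
Along each of $\alpha$ and $\beta$, the function $p$ starts at $0$ and ends at $Q$. For $h\in[0,Q]$, let $s_h$ and $t_h$ be the first times at which $p\circ\alpha$ and $p\circ\beta$ equal $h$. These times increase with $h$. Put
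$$\alpha_h=\alpha(s_h),\quad\beta_h=\beta(t_h),\quad \bar r(h)=\frac{r(\alpha_h)+r(\beta_h)}2,\quad\rho(h)=\frac{s_h+t_h-2B}{2K}.$$

Applying (6) and (2) to $\alpha_h,\beta_h$ gives
$$\bar r(h)\ge\rho(h)-\delta.\tag{7}$$
Since $s_h\ge d(z,\alpha_h)$ and $t_h\ge d(z,\beta_h)$, (1) gives $K\rho(h)+B\ge\bar r(h)+h$. Therefore
$$h\le B+\delta+(K-1)\rho(h).\tag{8}$$
Finally, since $\alpha$ and $\beta$ are $1$-Lipschitz,
$$2K(\rho(h')-\rho(h))\ge d(\alpha_h,\alpha_{h'})+d(\beta_h,\beta_{h'})\qquad(h<h').\tag{9}$$

If $K=1$, then (5) and (8) give $d(z,w)\le B+2\delta$. This proves both parts of Proposition 4, as $\Phi(1)=2\ln 2$. In the next two sections we assume $K>1$.

## 4. The upper bound in $\delta$-hyperbolic spaces

In this section $\delta=1$. We first prove a weighted form of Gromov's classical bisection estimate.

**Lemma 5.** *Let $\eta:[s_0,s_1]\to X$ be $1$-Lipschitz, with $s_1-s_0\ge1$. Suppose that $o\in X$ and $m\in\mathbb R$ satisfy $d(o,\eta(s))\ge m+s/K$ for all $s$. Then*
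$$2^{-(\eta(s_0),\eta(s_1))_o}\le\sqrt2\int_{s_0}^{s_1}2^{-m-s/K}\,ds.$$

*Proof.* Put $a=1/K\in(0,1)$. For a subinterval $J=[s,s+L]$, define
$$\varphi(J)=2^{-(\eta(s),\eta(s+L))_o},\qquad\mu(J)=\int_J2^{-m-at}\,dt.$$
We show that $\varphi(J)\le\sqrt2\,\mu(J)$ whenever $L\ge1$.

The Gromov product in $\varphi(J)$ is at least $m+as-(1-a)L/2$. Hence
$$\varphi(J)\le\psi(L)\mu(J),\qquad\text{where}\quad\psi(L)=\frac{2^{(1-a)L/2}}{n(L)},\quad n(L)=\int_0^L2^{-at}\,dt.$$
The function $\psi$ is log-convex, because $n$ is concave. Jensen's inequality gives $n(1)\ge2^{-a/2}$, so $\psi(1)\le\sqrt2$.

Define $L_0>1$ by $2^{-a(L_0-1)}=2-2^a$. Then $n(L_0)=2n(1)$. Since $2-2^a\ge1-a$,
$$(1-a)(L_0-1)\le\frac{1-a}a\log_2\frac1{1-a}\le\frac1{\ln2}<2.$$
Thus $\psi(L_0)\le\psi(1)$, and the claim holds for $1\le L\le L_0$.

If $L>L_0$, split $J$ into two intervals $J',J''$ of equal $\mu$-measure. The left one has length greater than $1$, since $n(L)/2>n(1)$. The right one is longer still, since the density decreases. Both lengths therefore lie in $[1,L-1]$. Hyperbolicity and induction on $\lfloor L\rfloor$ give
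$$\varphi(J)\le2\max\{\varphi(J'),\varphi(J'')\}\le\sqrt2\,\mu(J).\qquad∎$$

**Lemma 6.** *Let $h,h'\in[0,Q]$ with $h'-h>1$, and write $\rho=\rho(h)$, $\rho'=\rho(h')$. Then*
$$\rho-\tfrac32\le\tau\big(\rho'-\tfrac32\big),\tag{10}$$
$$2^{-5/2}\le\frac K{\ln2}\big(2^{-\rho}-2^{-\rho'}\big).\tag{11}$$

*Proof.* By (9), (3) and (7),
$$K(\rho'-\rho)\ge\bar r(h)+\bar r(h')-1\ge\rho+\rho'-3.$$
This rearranges to (10).

For (11), put
$$I_\alpha=\int_{s_h}^{s_{h'}}2^{-s/K}\,ds,\qquad I_\beta=\int_{t_h}^{t_{h'}}2^{-t/K}\,dt.$$
Both intervals have length greater than $1$, because $p$ is $1$-Lipschitz. Choose $t_*\in[t_h,t_{h'}]$ minimizing $d(w,\beta(t))-t/K$, and put $o=\beta(t_*)$. Since $t_{h'}$ is a first hitting time, $p(o)\le h'$. Set $\xi=r(o)+h'-p(o)$.

By (1) and (3),
$$(\beta_h,\beta_{h'})_w\le d(z,w)-h'+1=d(w,o)-\xi+1.$$
Apply Lemma 5 to $\beta$, with base point $w$ and $m=d(w,o)-t_*/K$. This gives
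$$2^{\xi-1}\le\sqrt2\;2^{t_*/K}I_\beta.\tag{12}$$

Next, use (2) for $d(o,\alpha_h)$ and $d(o,\alpha_{h'})$, and (3) for $d(\alpha_h,\alpha_{h'})$. We get
$$(\alpha_h,\alpha_{h'})_o\le r(o)+3+\tfrac12\big(|p(o)-h|+(h'-p(o))-(h'-h)\big)\le\xi+3.$$
By (6), Lemma 5 applies to $\alpha$, with base point $o$ and $m=(t_*-2B)/K$. This gives
$$2^{-\xi-3}\le\sqrt2\;2^{(2B-t_*)/K}I_\alpha.\tag{13}$$

Multiplying (12) and (13) eliminates $\xi$ and $t_*$, and yields $2^{-5/2}\le2^{B/K}\sqrt{I_\alpha I_\beta}$. The elementary inequality $(a_0^2-a_1^2)(b_0^2-b_1^2)\le(a_0b_0-a_1b_1)^2$ gives
$$\sqrt{I_\alpha I_\beta}\le\frac K{\ln2}\Big(2^{-(s_h+t_h)/(2K)}-2^{-(s_{h'}+t_{h'})/(2K)}\Big).$$
This proves (11). ∎

*Proof of Proposition 4(a).* Let $M\ge0$ and $1\le N\le K$ be integers, and put
$$A=1+\log_2\frac K{N\ln2}>1.$$
We claim that
$$d(z,w)-B\le F:=2+M+N+(K-1)\big(\tfrac32+\tau^MA\big).\tag{14}$$

If $Q\le M+N$, this follows from (5). Otherwise choose $u>1$ with $(M+N)u\le Q$. For $0\le n\le M+N$, put $h_n=Q-(M+N-n)u$ and $\rho_n=\rho(h_n)$.

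Summing (11) over the last $N$ steps gives $N2^{-5/2}\le K2^{-\rho_M}/\ln2$, that is, $\rho_M-\frac32\le A$. Applying (10) to the first $M$ steps gives $\rho_0\le\frac32+\tau^MA$. By (5) and (8),
$$d(z,w)\le h_0+(M+N)u+1\le B+2+(M+N)u+(K-1)\rho_0.$$
Letting $u\downarrow1$ proves (14).

It remains to choose $M$ and $N$. Given $N$, we can choose $M$ so that $2A=\tau^{-(M+\theta)}$ with $0\le\theta<1$. By convexity,
$$\tau^MA=\tfrac12\tau^{-\theta}\le\tfrac12+\frac\theta{K-1}.$$
Since $\ln(1/\tau)\ge2/K$, this choice gives
$$F\le2K+N+M+\theta\le2K+N+\tfrac K2\ln(2A)=K\,W(N/K),\tag{15}$$
where
$$W(v)=2+v+\tfrac12\ln(2A(v)),\qquad A(v)=1+\log_2\frac1{v\ln2}.$$
Taking $N=\lceil K/5\rceil$ gives $F\le K\,W(\frac15)+1\le3.23K+1$, since $W(\frac15)=3.220\ldots$

For the bound $\frac{10}3K$ there are three cases.

* **$K\ge2$.** Use (15) with $N=\lfloor K/2\rfloor$, so that $N/K\in[\frac14,\frac12]$. On this interval $2vA(v)\ln2$ is increasing and exceeds $1.2$. Hence $W'(v)=1-1/(2vA(v)\ln2)>0$, and $F/K\le W(\frac12)=3.310\ldots<\frac{10}3$.
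* **$1.7\le K\le2$.** Use (14) with $M=N=1$. Here $\tau\le\frac13$ and $A<2.55$, so $F\le4+2.35(K-1)\le\frac{10}3K$.
* **$1<K\le1.7$.** Use (14) with $M=0$ and $N=1$. Here $A<2.3$, so $F\le3+3.8(K-1)\le\frac{10}3K$. ∎

## 5. The upper bound in strongly hyperbolic spaces

We have $\Lambda(0)=0$, $\Lambda(1)=2\ln2$ and $\Lambda'(t)=\ln((1-t^2)/t^2)$. In particular, $\Lambda$ is concave. Differentiation shows that, for $0<t<1$,
$$\Lambda(t)=\min_{u>0}\big(u-2t\ln\sinh(u/2)\big),\tag{16}$$
and that the minimum is attained at
$$u(t)=\ln\frac{1+t}{1-t}=\Lambda(t)-t\Lambda'(t).\tag{17}$$

By (17),
$$\int_0^1\frac{\Lambda(t)}t\,dt=\frac{\pi^2}4+2\ln2=2\kappa.$$
The integrand is decreasing, so
$$\frac{2\Lambda(\tau^n)}{K+1}\le\int_{\tau^{n+1}}^{\tau^n}\frac{\Lambda(t)}t\,dt\le\frac{2\Lambda(\tau^{n+1})}{K-1}.$$
Summing over $n\ge0$ proves the bounds on $\Phi$ in Theorem B. They are immediate for $K=1$.

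*Proof of Proposition 4(b).* Put $\Phi_1=\sum_{n\ge1}\Lambda(\tau^n)=\Phi(K)-2\ln2$. By (5), it suffices to show that
$$Q\le B+\ln2+\Phi_1.$$
Let $u_n=u(\tau^n)$ and $U=\sum_{n\ge1}u_n$. Concavity gives
$$\sum_{n\ge1}(\tau^{n-1}-\tau^n)\Lambda'(\tau^n)\ge\Lambda(1)>0.$$
Hence $\sum_{n\ge1}\tau^n\Lambda'(\tau^n)>0$, and (17) gives $U\le\Phi_1$. We may therefore assume that $Q\ge U$.

Put $h_0=Q-U$, $h_n=h_{n-1}+u_n$ and $\rho_n=\rho(h_n)$. By (9), (4) and (7), with $\delta=\ln2$,
$$K(\rho_n-\rho_{n-1})\ge\rho_{n-1}+\rho_n+2\ln\sinh(u_n/2).$$
Rearranging and multiplying by $\tau^n$ gives
$$(K-1)\tau^{n-1}\rho_{n-1}-(K-1)\tau^n\rho_n\le-2\tau^n\ln\sinh(u_n/2).$$
The sequence $\rho_n$ is bounded, so the left sides sum to $(K-1)\rho_0$. By (8) and (16),
$$Q=h_0+U\le B+\ln2+\sum_{n\ge1}\big(u_n-2\tau^n\ln\sinh(u_n/2)\big)=B+\ln2+\Phi_1.\qquad∎$$

## 6. The lower bounds

### 6.1. A realization lemma

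For $v,v'\in\mathbb R^2$, put $D(v,v')=2\ln|\det(v,v')|\in[-\infty,\infty)$. This is the signed distance between two horocycles, as in Penner's lambda lengths [P].

**Lemma 7.** *Let $(I,d_I)$ be a metric space, and let $(i_j,v_j)$ be a family in $I\times\mathbb R^2$ with $|v_j|$ bounded away from $0$ and $\infty$. Suppose that $D(v_j,v_k)\le d_I(i_j,i_k)$ for all $j,k$. Then there are a geodesic space $Y$, strongly hyperbolic with parameter $1$, and a $1$-Lipschitz map $g:I\to Y$ such that*
$$d(g(i_j),g(i_k))\ge D(v_j,v_k)\qquad\text{for all }j,k.$$

*Proof.* For large $T$, let $x_j\in\mathbb H^2$ have polar coordinates $(T+2\ln|v_j|,\ 2\arg v_j)$. The hyperbolic law of cosines gives
$$e^{d(x_j,x_k)}=e^{2T}\det(v_j,v_k)^2+O(1),\tag{18}$$
uniformly in $j,k,T$. Hence $d(x_j,x_k)\le2(T+\eta_T)+d_I(i_j,i_k)$ for some $\eta_T\to0$.

Lemma 2 gives a $1$-Lipschitz map $g_T:I\to E(\mathbb H^2)$ with $d(g_T(i_j),x_j)\le T+\eta_T$. Let $d_T$ be the pseudometric on $I$ pulled back by $g_T$. It satisfies $d_T\le d_I$, and it is strongly hyperbolic with parameter $1$ by Lemma 1. By (18), $\liminf_{T\to\infty}d_T(i_j,i_k)\ge D(v_j,v_k)$.

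By Tychonoff's theorem, the $d_T$ have a pointwise cluster point as $T\to\infty$. This pseudometric inherits the three properties. Let $Y$ be the injective hull of its metric quotient, and let $g$ be the natural map. ∎

### 6.2. Extremal paths for $c=0$

Let $K\ge1$. For $\rho\ge0$, define
$$P(\rho)=\inf_{n\ge0}\Big(\sum_{j=1}^n\Lambda(\tau^j)+(K-1)\tau^n\rho\Big).$$
This function is nondecreasing and $(K-1)$-Lipschitz. Also $P(0)=0$, and $P(\rho)\to\Phi(K)-2\ln2$ as $\rho\to\infty$.

We claim that for $\rho\le\rho'$,
$$2\ln\sinh\frac{P(\rho')-P(\rho)}2\le(K-1)\rho'-(K+1)\rho.\tag{19}$$
For $K=1$ the left side is $-\infty$. For $K>1$, choose $u>0$ so that $2\ln\sinh(u/2)$ equals the right side. By (16), for every $n\ge0$,
$$\Lambda(\tau^{n+1})+(K-1)\tau^{n+1}\rho'\le u+(K-1)\tau^n\rho.$$
Adding $\sum_{j=1}^n\Lambda(\tau^j)$ and taking infima gives $P(\rho')\le P(\rho)+u$. This proves (19).

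Fix $R>2$. Let $I$ be a circle with its length metric, formed from two arcs:

* the first has coordinate $\sigma\in[-R,R]$ and length element $K|d\sigma|$;
* the second has coordinate $u\in[-R,R]$ and length element $|du|$.

The endpoints $\sigma=\pm R$ are identified with $u=\pm R$, respectively.

To the point $\sigma$ of the first arc assign the two vectors
$$v_\sigma=\frac{e^{\rho/2}}{\sqrt2}\big(e^{P(\rho)/2},\ \pm e^{-P(\rho)/2}\big),\qquad\zeta_\sigma=\big(0,\ \sqrt2\,e^{-(\rho+P(\rho))/2}\big).$$
Here $\rho=|\sigma|$ and $\pm$ is the sign of $\sigma$, with $0$ counted as positive. To each point $u$ of the second arc with $|u|\le2$ assign
$$\omega_u=\theta\big(e^{(u-R)/2}v_R+e^{(-u-R)/2}v_{-R}\big),\qquad\theta=(1+e^{2-R})^{-1}.$$
The norms of these vectors are bounded away from $0$ and $\infty$. We check the other hypothesis of Lemma 7.

*Pairs on the first arc.* Write $\rho=|\sigma|$, $\rho'=|\sigma'|$ and $\Delta=|P(\rho')-P(\rho)|$. We always have $d_I(\sigma,\sigma')\ge K|\rho'-\rho|$. Now $D(\zeta_\sigma,\zeta_{\sigma'})=-\infty$, and
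$$D(\zeta_\sigma,v_{\sigma'})=\rho'-\rho+P(\rho')-P(\rho)\le K|\rho'-\rho|.\tag{20}$$
If $\sigma,\sigma'$ have the same sign, (19) gives
$$D(v_\sigma,v_{\sigma'})=\rho+\rho'+2\ln\sinh(\Delta/2)\le K|\rho'-\rho|.$$
If they have opposite signs, then
$$D(v_\sigma,v_{\sigma'})=\rho+\rho'+2\ln\cosh(\Delta/2).\tag{21}$$
This is at most
$$\rho+\rho'+(K-1)|\rho'-\rho|\le\min\{K(\rho+\rho'),\ 2R+K(2R-\rho-\rho')\}=d_I(\sigma,\sigma').$$

*Pairs on the second arc.* Since $|\det(v_R,v_{-R})|=e^R$,
$$|\det(\omega_u,\omega_{u'})|=2\theta^2\sinh(|u-u'|/2)\le e^{|u-u'|/2}=e^{d_I(u,u')/2}.$$

*Mixed pairs.* Let $v$ be $v_\sigma$ or $\zeta_\sigma$, and put $d_\pm=d_I(\sigma,\pm R)$. The first case and the inequality $d_-\le d_++2R$ give
$$|\det(v,\omega_u)|\le\theta\big(e^{(u-R+d_+)/2}+e^{(-u-R+d_-)/2}\big)\le\theta(e^{u-R}+1)\,e^{(d_++R-u)/2}.$$
Thus $D(v,\omega_u)\le d_++R-u$. Symmetrically, $D(v,\omega_u)\le d_-+R+u$. The smaller of these two bounds is $d_I(\sigma,u)$.

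Lemma 7 now gives a map $g:I\to Y$. Let $g_1$ and $g_2$ be its restrictions to the two arcs. Use (20) for parameters of the same sign, ordered so that $\rho\le\rho'$, and (21) for opposite signs. We obtain
$$|\sigma-\sigma'|\le d(g_1(\sigma),g_1(\sigma'))\le K|\sigma-\sigma'|.$$
So $\gamma_0(s)=g_1(s/K)$ is a $(K,0)$-path. Its endpoints are at distance at least $2R$, and $g_2$ is $1$-Lipschitz on an interval of length $2R$. Hence $g_2$ is a geodesic between them. Call its image $G_0$.

Put $z=g_1(0)$. For $|u|\le2$,
$$d(z,g_2(u))\ge D(\zeta_0,\omega_u)=P(R)+2\ln\big(2\theta\cosh(u/2)\big).$$
For $|u|\ge2$, (20) gives $d(z,g_1(\pm R))\ge R+P(R)$, and therefore
$$d(z,g_2(u))\ge R+P(R)-(R-|u|)\ge P(R)+2.$$
Consequently
$$d(z,G_0)\ge P(R)+2\ln(2\theta),\tag{22}$$
and the right side tends to $\Phi(K)$ as $R\to\infty$. Rescaling gives examples with parameter $\varepsilon$ in which $d(z,G_0)$ approaches $\Phi(K)/\varepsilon$.

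### 6.3. Adding the constant $c$

Both four-point conditions are preserved by one-point unions. If three of the four points lie in one piece and the fourth in the other, moving the fourth to the common point changes all three sums equally. If two lie in each piece, the two largest sums are equal. Each condition involves only four points at a time, so we may attach any family of segments.

Start with a $(K,0)$-path $\gamma_0$, the point $z=\gamma_0(0)$, and a geodesic $G_0$ joining the endpoints of $\gamma_0$. Attach a segment of length $Kc$ at $z$. Insert into $\gamma_0$ a unit-speed excursion to the tip of this segment and back. Call the result $\gamma$, parametrized so that $\gamma(0)$ is the tip. Collapsing the new segment is a $1$-Lipschitz map, so $\gamma$ is a $(K,Kc)$-path.

Now, for every parameter $s$, attach a separate segment of length $c/2$ at $\gamma(s)$, and let $f(s/\lambda)$ be its tip. For $t\ne t'$,
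$$d(f(t),f(t'))=d(\gamma(\lambda t),\gamma(\lambda t'))+c\in\big[\lambda^{-1}|t-t'|-c,\ \lambda|t-t'|+c\big].$$
Thus $f$ is a $(\lambda,c)$-quasi-geodesic. Extend $G_0$ by the segments leading to the two endpoints of $f$. This gives a geodesic $G$ with
$$d(f(0),G)=(K+\tfrac12)c+d(z,G_0).$$

Together with (22), this completes the proof of Theorem B. For $\delta>0$, take $\varepsilon=(\ln2)/\delta$ and use $\Phi(K)\ge2\ln2+\kappa(K-1)$. This gives the lower bound in Theorem A. For $\delta=0$, start with a one-point space; the construction then produces an $\mathbb R$-tree. Theorem A is proved. ∎

## 7. Proof of Theorem C

We use the following standard facts about CAT($-1$) spaces [BH, Chapters II.1–II.2]. Nearest-point projection to a geodesic segment is $1$-Lipschitz. The Alexandrov angles at the foot of a projection are at least $\pi/2$. Alexandrov angles do not exceed comparison angles in $\mathbb H^2$.

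The case $K=1$ follows from uniqueness of geodesics. Let $K>1$ and put $k=\sqrt{K^2-1}$. The map $\gamma(s)=f(s/\lambda)$ is a $(K,0)$-path. Its projection to $G$ is continuous and onto. It therefore suffices to show that $Q:=d(z,w)\le k\pi/2$, where $z$ lies on $\gamma$ and $w$ is its nearest point on $G$.

For $q\in X$, let $\bar q$ be its projection to $[z,w]$. In this section put $p(q)=d(z,\bar q)$ and $r(q)=d(q,\bar q)$. By the angle condition at $w$, both endpoints of $\gamma$ have $p=Q$.

We claim that, with $u=|p-p'|$,
$$\cosh d(q,q')\ge\cosh r\cosh r'\cosh u-\sinh r\sinh r'.\tag{23}$$
For $u=0$ this is the triangle inequality. For $u>0$, put $\ell=d(\bar q,q')$. The angle condition at $\bar q'$ gives $\cosh\ell\ge\cosh u\cosh r'$. This proves (23) if $r=0$, and the case $r'=0$ is symmetric.

Otherwise, let $\vartheta$ be the comparison angle at $\bar q$ in the triangle $\bar q\,\bar q'q'$. Then $\vartheta\le\pi/2$, and the law of sines gives $\sinh\ell\sin\vartheta\le\sinh r'$. The angle at $\bar q$ between $q$ and $q'$ is at least $\pi/2-\vartheta$. Hence
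$$\cosh d(q,q')\ge\cosh r\cosh\ell-\sinh r\sinh\ell\sin\vartheta,$$
which implies (23).

Define $\alpha,\beta,s_h,t_h,\alpha_h,\beta_h,\bar r(h)$ as in Section 3, using the new $p$ and $r$. Expanding (23) to second order along $\alpha$ gives $\dot r^2+(\cosh^2r)\,\dot p^2\le1$ almost everywhere. By Cauchy–Schwarz,
$$\dot r+k(\cosh r)|\dot p|\le K.$$
Integrate over $[0,s_h]$. Apply the one-dimensional area formula, keeping only the first preimage of each level of $p$. This gives
$$r(\alpha_h)+k\int_0^h\cosh r(\alpha_v)\,dv\le Ks_h.$$
The same holds for $\beta$. Also $s_h+t_h\le Kd(\alpha_h,\beta_h)\le2K\bar r(h)$, since $\alpha_h$ and $\beta_h$ have the same projection. Averaging and using convexity of $\cosh$, we obtain
$$V(h):=\frac1k\int_0^h\cosh\bar r(v)\,dv\le\bar r(h).$$
Thus $kV'\ge\cosh V$ almost everywhere, and
$$Q\le k\int_0^\infty\frac{dV}{\cosh V}=\frac{k\pi}2.$$

For sharpness, use Fermi coordinates on $\mathbb H^2$, with metric $dr^2+\cosh^2r\,dp^2$ and $r\in\mathbb R$. Consider the curve
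$$r=\sigma,\qquad p=k\int_0^{|\sigma|}\frac{dv}{\cosh v},\qquad|\sigma|\le R.$$
It has speed $K$. Since $r$ is $1$-Lipschitz, the points with parameters $\sigma,\sigma'$ are at distance at least $|\sigma-\sigma'|$. Setting $\sigma=t/\lambda$ therefore gives a $(\lambda,0)$-quasi-geodesic.

Its endpoints lie on the geodesic $p=k\int_0^Rdv/\cosh v$. The distance from the point $\sigma=0$ to this geodesic is $k\int_0^Rdv/\cosh v$, which tends to $k\pi/2$ as $R\to\infty$. ∎
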